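\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact $\pi$-phase ground states of fermions with hybridized $s$ and $p$ orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that spin-imbalanced attractive fermions in a two-dimensional $s$-$p$ lattice form a $\pi$-phase superfluid, with opposite pairing signs on the two sublattices. We prove that such states are exact ground states of the interacting three-band model. The proof holds at the particle-hole symmetric point, for finite interactions and small nonzero hopping, uniformly in the system size. Both predicted $\pi$ phases occur, as plateaus with polarization $1/3$ and $2/3$ at half filling, and we obtain their long-range pair correlations in closed form. For the first phase we also find the phase boundary, exactly to leading order in the hopping. In a deep lattice this state is the ground state in a window of attraction strengths, and it ceases to be so at stronger attraction.
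\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Orbital degrees of freedom allow forms of pairing that are hard to stabilize in a single band, and optical lattices give direct access to them. Wirth {\it et al.}~\cite{wirth} condensed bosons in a checkerboard lattice with resonant $s$ and $p$ orbitals, and Taie {\it et al.}~\cite{taie} loaded atoms into a Lieb lattice. Pairs of attractive lattice fermions can now be imaged site by site~\cite{hartke}.

For fermions in the $s$-$p$ checkerboard lattice, Yin {\it et al.}~\cite{yin} predicted that a population imbalance reverses the relative sign of the order parameters on the two sublattices. They found two such phases, SF$_\pi^1$ and SF$_\pi^2$, by minimizing a mean-field potential over pairing fields with the period of the lattice. Mean-field and dynamical mean-field studies of the Lieb lattice later revealed several competing modulated phases~\cite{huhtinen,tylutki}. Kobayashi {\it et al.}~\cite{kobayashi} found staggered pairing numerically in a chain of $p$ orbitals and traced it to Hund's coupling.

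Exact results are more limited. Lieb's theorem~\cite{lieb} and the pairing order derived from it~\cite{shen} concern balanced gases. Yang's staggered $\eta$ pairs~\cite{yang} are known to give ground states in models with additional intersite interactions~\cite{deboer,montorsi}, and related states are exact in projected flat bands~\cite{wu}. Singh and Scalettar~\cite{singh} connected $\eta$ pairing to saturated ferromagnetism of the repulsive model, using Nagaoka's theorem for a single hole. At a finite density of unpaired atoms, Pascual and Van Houcke~\cite{pascual} recently obtained a necessary condition for an $\eta$-paired ground state on the square lattice. The closest theorems on ferromagnetism require infinite repulsion and one-dimensional motion of each orbital~\cite{llw}, or a lowest band that is flat or is deformed by specially matched hoppings~\cite{tasaki,kitamura}. None of them covers the $s$-$p$ lattice, where to our knowledge the $\pi$ phase has remained a mean-field prediction.

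In this article we prove that both $\pi$ phases are ground states of the full interacting model at small hopping $t$, with a finite density of unpaired atoms. With $U_0$ and $U_1$ the attractions in the $s$ and $p$ orbitals and $\delta=2U_1/3-U_0/2>0$, we show that the SF$_\pi^1$ state is the ground state when
\begin{equation}
t^2U_1>\tfrac92\,\delta^3 ,
\label{boundary}
\end{equation}
and that it is not when the inequality is reversed, up to relative corrections of order $t/\delta$.

The proof uses local Schrieffer-Wolff transformations~\cite{datta,bdl} and relative bounds of the kind developed for gapped phases~\cite{bhm}. Our ground states are gapless, so even a small remainder could destabilize them. We therefore arrange that every remainder vanishes locally on the $\pi$-phase states.

The model is defined in Sec.~\ref{sec:model}, and its paired eigenstates are constructed in Sec.~\ref{sec:pairing}. In Sec.~\ref{sec:stability} we derive operator bounds on the full Hamiltonian. Their consequences are presented in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusion} contains a summary and the remaining open questions.

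\section{Model with hybridized orbitals}
\label{sec:model}

\subsection{Hopping}

We take a periodic $L\times L$ square lattice $\Lambda$, with $L\ge8$ even and $N_c=L^2/2$ unit cells. Each site of sublattice $A$ carries an $s$ orbital, and each site of sublattice $B$ carries $p_x$ and $p_y$. Sites are labeled by $r$ and orbitals by $i,j$. The hopping term is~\cite{yin}
\begin{align}
H_K&=-t\!\!\sum_{r\in A,\alpha,\sigma}\!\!\left[c^{s\dagger}_{r\sigma}\left(c^{\alpha}_{r+e_\alpha,\sigma}-c^{\alpha}_{r-e_\alpha,\sigma}\right)+{\rm h.c.}\right]\nonumber\\
&\equiv t\sum_{i,j,\sigma}\tau_{ij}c^\dagger_{i\sigma}c_{j\sigma},
\end{align}
with $\alpha=x,y$ and $t>0$. The nonzero entries of $\tau$ are $\pm1$. They define the orbital graph, which consists of two disjoint Lieb lattices and has no loop shorter than eight edges. Each $s$ orbital has four neighbors, lying on four different $B$ sites, and each $p$ orbital has two.

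\subsection{On-site interactions}

Let $n_{r\sigma}$ count the spin-$\sigma$ atoms on site $r$. On $B$ sites define $\lambda^z_{r\sigma}=c^{x\dagger}_{r\sigma}c^x_{r\sigma}-c^{y\dagger}_{r\sigma}c^y_{r\sigma}$ and $\lambda^x_{r\sigma}=c^{x\dagger}_{r\sigma}c^y_{r\sigma}+{\rm h.c.}$ We study $H=H_K+H_I-h(N_\uparrow-N_\downarrow)$ with
\begin{align}
H_I=&-U_0\sum_{r\in A}(n_{r\uparrow}-\tfrac12)(n_{r\downarrow}-\tfrac12)\nonumber\\
&-U_2\sum_{r\in B}\big[2(n_{r\uparrow}-1)(n_{r\downarrow}-1)\nonumber\\
&\qquad\qquad+\lambda^z_{r\uparrow}\lambda^z_{r\downarrow}+\lambda^x_{r\uparrow}\lambda^x_{r\downarrow}\big],
\label{HI}
\end{align}
where $U_0,U_2>0$. This is the contact interaction of Ref.~\cite{yin}. It has intraorbital attraction $U_1=3U_2$ on $B$, and interorbital attraction, spin exchange and pair transfer of strength $U_2$.

Equation~(\ref{HI}) also contains on-site energies $U_0/2$ and $2U_2$, which cancel the Hartree shifts at half filling. The $s$ and $p$ levels, including these shifts, are thus tuned to the average chemical potential. Decoupling $H_I$ in the pairing channel gives the mean-field Hamiltonian of Ref.~\cite{yin} at its point $\mu=\epsilon_0$. We define
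\begin{equation}
\delta=2U_2-\frac{U_0}{2},\quad h_0=U_2+\frac{U_0}{4},\quad\varepsilon=\frac{t}{|\delta|},
\end{equation}
and assume $\delta\neq0$.

\subsection{Mapping to repulsive fermions}

Put $\eta_i=-1$ for $s$ orbitals and $\eta_i=1$ for $p$ orbitals, and set $f_{i\uparrow}=\eta_ic^\dagger_{i\uparrow}$ and $f_{i\downarrow}=c_{i\downarrow}$~\cite{shiba}. The number of $f$ fermions is $N_f=3N_c-(N_\uparrow-N_\downarrow)$. Up to a constant,
\begin{align}
H&=H_f+(h-h_0)N_f,\qquad H_f=K+V,\nonumber\\
K&=\sum_{i,j,\sigma}\kappa_{ij}f^\dagger_{i\sigma}f_{j\sigma},\qquad \kappa=t\tau+\tfrac12|\delta|\zeta,
\end{align}
where $\zeta$ is diagonal with $\zeta_i=-\eta_i\,{\rm sgn}\,\delta$. From here on $n$ and $\lambda$ are built from the $f$ operators. The interaction is $V=\sum_rV_r$, with $V_r=U_0n_{r\uparrow}n_{r\downarrow}$ on $A$ and
\[
V_r=U_2\left(2n_{r\uparrow}n_{r\downarrow}+\lambda^z_{r\uparrow}\lambda^z_{r\downarrow}+\lambda^x_{r\uparrow}\lambda^x_{r\downarrow}\right)
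\]
on $B$.

On a $B$ site, $V_r$ vanishes for at most one fermion and on the two-fermion triplet. It equals $2U_2$, $2U_2$ and $4U_2$ on the singlets with orbital parts $xy+yx$, $xx-yy$ and $xx+yy$, respectively. It equals $4U_2$ for three fermions and $8U_2$ for four. Hence $H_f$ conserves the total spin of the $f$ fermions, and $V_r$ vanishes precisely when the spins on site $r$ are fully aligned. The pair operators become spin flips,
\begin{equation}
b_i\equiv c_{i\downarrow}c_{i\uparrow}=-\eta_iS_i^+,\qquad\hat\eta^\dagger\equiv\sum_i\eta_ib_i^\dagger=-S^-_{\rm tot}.
\end{equation}

We call the orbitals with $\zeta_i=-1$, and their sites, {\it magnetic}. There are $\bar N=2N_c$ magnetic orbitals for $\delta>0$ and $\bar N=N_c$ for $\delta<0$.

\section{Pairing}
\label{sec:pairing}

Since $\tau$ and $\zeta$ anticommute, $\kappa^2=\delta^2/4+t^2\tau^2$. Thus $\kappa$ has $\bar N$ negative eigenvalues for every $t$. Let $\Psi_0$ be the state in which $f_\uparrow$ fermions fill these levels. In terms of atoms it is a band insulator of the majority species. Because $V\Psi_0=0$, the states
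\begin{equation}
\Psi_M=(\hat\eta^\dagger)^M\Psi_0,\qquad M=0,\dots,\bar N,
\label{states}
\end{equation}
are eigenstates of $H_f$ with a common energy $E_0$. They have $N_\downarrow=M$ and $N_\uparrow-N_\downarrow=3N_c-\bar N$. Half filling corresponds to $M=\bar N/2$.

In first quantization, $\Psi_M$ is a Slater determinant times a symmetric spin state with $M$ down spins. For $i\ne j$ this gives
\begin{equation}
\langle b_i^\dagger b_j\rangle=\eta_i\eta_j\frac{M(\bar N-M)}{\bar N(\bar N-1)}\left(\rho_{ii}\rho_{jj}-\rho_{ij}^2\right),
\end{equation}
where $\rho=\frac12[1-(\zeta+2\varepsilon\tau)(1+4\varepsilon^2\tau^2)^{-1/2}]$ projects on the negative levels. The elements $\rho_{ij}$ decay exponentially with distance. In the thermodynamic limit at $M/\bar N\to\nu$ we obtain the off-diagonal long-range order
\begin{equation}
\lim_{|i-j|\to\infty}\langle b_i^\dagger b_j\rangle=\nu(1-\nu)\,\eta_i\eta_j\,\rho_{ii}\rho_{jj}.
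\label{odlro}
\end{equation}
It is negative between $s$ and $p$ orbitals. On the $s$ orbitals $\tau^2=4(\sin^2k_x+\sin^2k_y)$, so the diagonal elements $\rho_s$ and $\rho_p$ are as listed in Table~\ref{tab}, with
\begin{equation}
w=\frac12-\frac12\int_{[-\pi,\pi]^2}\frac{d^2k/(2\pi)^2}{\sqrt{1+16\varepsilon^2(\sin^2k_x+\sin^2k_y)}}.
\label{w}
\end{equation}
For small hopping, $w=4\varepsilon^2+O(\varepsilon^4)$.

The superposition $e^{z\hat\eta^\dagger}\Psi_0$ is a spin-rotated determinant, in which $\langle c_{j\downarrow}c_{i\uparrow}\rangle=\eta_i\rho_{ij}z/(1+|z|^2)$. The order parameters of Ref.~\cite{yin} therefore obey
\begin{equation}
\frac{\Delta_0}{\Delta_1}=-\frac{U_0\rho_s}{U_1\rho_p},\qquad\Delta_2=0 .
\end{equation}
The interorbital field $\Delta_2$ vanishes because the two $p$ orbitals of a site belong to different Lieb lattices. For small $\varepsilon$, these states are of type SF$_\pi^1$ ($|\Delta_0|<|\Delta_1|$) if $\delta>0$, and of type SF$_\pi^2$ ($|\Delta_0|>|\Delta_1|$) if $\delta<0$.

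The imbalance is essential for the sign change, by Lieb's spin-reflection argument~\cite{lieb}. At $h=0$, expand ${\rm Tr}(e^{-\beta H}b_i^\dagger b_j)$ in powers of $H_I$. Every term is a positive multiple of the square of a real single-species trace, so $\langle b_i^\dagger b_j\rangle\geq0$ at all temperatures.

\section{Stability of the $\pi$ phase}
\label{sec:stability}

We now compare the states (\ref{states}) with all other many-body states. In this section $|\delta|=1$, and $C$ denotes constants independent of $L$, $\varepsilon$, $U_0$ and $U_2$.

\subsection{Local bounds}

Let $\bar n_i=1$ on magnetic orbitals and $\bar n_i=0$ otherwise, and define the on-site Hamiltonian
\begin{equation}
H_0=V+\frac12\sum_i\zeta_i(n_i-\bar n_i).
\end{equation}
We have $U_0=4U_2-2$ for $\delta>0$, so that $U_2>1/2$, and $U_0=4U_2+2$ for $\delta<0$. In the ground states of $H_0$, which have zero energy, the nonmagnetic sites are empty. Each magnetic site carries a spin $\mathbf S_r$ of length $S=1$ ($\delta>0$) or $S=1/2$ ($\delta<0$).

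Let $\Pi_X$ project all sites of a set $X$ on their ground states. Write $\Pi_X^\perp=1-\Pi_X$, $\Pi=\Pi_\Lambda$ and $Q=\sum_r\Pi_r^\perp$. The spectrum of $V_r$ gives
\begin{equation}
H_0\ge\tfrac12Q,\qquad H_0\ge\tfrac12|N_f-\bar N| .
\label{gap}
\end{equation}
Misalignment of the spins is measured by
\begin{equation}
D=\sum_{u}\sum_{\{r,r'\}}\Pi_{\{r,u,r'\}}\left(S^2-\mathbf S_r\cdot\mathbf S_{r'}\right)\ge0,
\end{equation}
where $u$ runs over the nonmagnetic sites and $\{r,r'\}$ over the six pairs of neighbors of $u$. Let $\mathcal F_X$ be the subspace of maximal total spin in the range of $\Pi_X$. The kernel of $H_0+D$ is $\mathcal F_\Lambda$, which has dimension $\bar N+1$.

A {\it local sum} is an operator $\Phi=\sum_X\Phi_X$, where $X$ runs over connected sets of sites and $\Phi_X$ acts on $X$ and conserves fermion number and total spin. Its norms are
\[
\|\Phi\|_a=\max_r\sum_{X\ni r}e^{a|X|}\|\Phi_X\|.
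\]
We call $\Phi$ {\it null} if every $\Phi_X$ and $\Phi_X^\dagger$ annihilates $\mathcal F_X$, and {\it block diagonal} if $[\Phi_X,\Pi_X]=0$ for every $X$. Three properties will be needed.

{\it (a) Commutators.} Assign $[\Phi_X,\Phi'_Y]$ to $X\cup Y$. It vanishes unless the sets overlap. A commutator of null sums is null, since a state in $\mathcal F_{X\cup Y}$ is aligned on both $X$ and $Y$. Summing over the overlapping sets and using $|X|e^{-\alpha|X|}\le1/(e\alpha)$ gives
\[
\|[\Phi,\Phi']\|_{a-\alpha}\le\frac{2}{\alpha}\|\Phi\|_a\|\Phi'\|_a .
\]
Applying this $n$ times with $\alpha=1/n$, we find
\begin{equation}
\frac1{n!}\|{\rm ad}_\Phi^n\Phi'\|_{a-1}\le(2e\|\Phi\|_a)^n\|\Phi'\|_a .
\label{lie}
\end{equation}
For power series in $\varepsilon$ the same estimates hold with the norms $\sum_n\varepsilon^n\|\Phi^{(n)}\|_a$.

{\it (b) A self-adjoint null sum obeys}
\begin{equation}
\pm\Phi\le C\|\Phi\|_1(Q+D).
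\label{null}
\end{equation}
To see this, let $\mathcal P_X$ project on $\mathcal F_X$. Then $\pm\Phi_X\le\|\Phi_X\|(1-\mathcal P_X)$, and $\Pi_X^\perp\le\sum_{r\in X}\Pi_r^\perp$.

On the range of $\Pi_X$, represent each spin by $2S$ symmetrized spins $1/2$, and let $\mathcal E_{lm}$ exchange two of these. The operator $\sum_{l<m}(1-\mathcal E_{lm})$ equals $S_{\max}(S_{\max}+1)-\mathbf S_X^2$, so it is at least $1-\mathcal P_X$. Let $D_X$ be the sum of the terms of $D$ contained in $X$. Since $X$ is connected, an exchange between different sites is a product of at most $2|X|$ exchanges $\mathcal E$ along bonds of $D_X$. Each factor satisfies $\|(1-\mathcal E)\psi\|^2\le4\langle\psi|D_X|\psi\rangle$. The inequality $\|(1-\mathcal E_1\cdots\mathcal E_n)\psi\|\le\sum_j\|(1-\mathcal E_j)\psi\|$ then yields
\[
1-\mathcal P_X\le\sum_{r\in X}\Pi_r^\perp+C|X|^4D_X .
\]
Summing over $X$ proves Eq.~(\ref{null}).

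{\it (c) A self-adjoint block-diagonal sum with $\Pi\Phi\Pi\ge0$ obeys}
\begin{equation}
\Phi\ge-2\|\Phi\|_0\,Q .
\label{block}
\end{equation}
Indeed, the terms $\Pi_X^\perp\Phi_X\Pi_X^\perp$ add up to at least $-\|\Phi\|_0Q$. The remaining terms $\phi_X=\Pi_X\Phi_X\Pi_X$ commute with all $\Pi_r$. When exactly the sites of a set $Y$ are excited, they act as $\sum_{X\cap Y=\emptyset}\phi_X$ on the spins outside $Y$. Adding spectator ground-state sites on $Y$ does not change the spectrum of this operator and turns it into $\Pi\Phi\Pi-\sum_{X\cap Y\ne\emptyset}\phi_X$. This is at least $-|Y|\|\Phi\|_0$, which proves Eq.~(\ref{block}).

\subsection{Unitary transformations}

We first rotate the bands onto the sublattices. The Foldy-Wouthuysen generator~\cite{fw} $g=\frac12\zeta\arctan(2\varepsilon\tau)$ is anti-Hermitian and anticommutes with $\kappa$, so that
\begin{equation}
e^g\kappa e^{-g}=e^{2g}\kappa=\tfrac12\zeta\sqrt{1+4\varepsilon^2\tau^2}.
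\label{fw}
\end{equation}
Expand these matrices in powers of $\tau$, and assign each walk on the orbital graph to the set $X$ of sites that it visits. This makes $G=\sum g_{ij}f^\dagger_{i\sigma}f_{j\sigma}$ and $e^GKe^{-G}$ local sums. Counting walks shows that their coefficients of order $\varepsilon^n$, $n\ge1$, have norm $\|\cdot\|_3$ at most $C^n$.

The matrix (\ref{fw}) does not mix the sublattices, and its trace over the magnetic orbitals is $E_0$. Moreover, for $i$ and $j$ on the same sublattice, $\sum_\sigma f^\dagger_{i\sigma}f_{j\sigma}-\delta_{ij}\bar n_i$ annihilates $\mathcal F_X$. Therefore $V+e^GKe^{-G}-E_0$ equals $H_0$ plus a null sum.

Conjugating $V$ with $e^G$ would produce large terms. To avoid them we use
\begin{equation}
\tilde G=\sum_X\Theta_XG_X\Theta_X,
\end{equation}
where $\Theta_X$ projects on the kernel of $\sum_{r\in X}V_r$. This generator commutes with $V$ and does not depend on the interaction strengths.

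Consider the states of a set $X$ in which all fermion spins are aligned, whatever their number and positions. This subspace contains $\mathcal F_X$. The terms of $K$, $G$ and $\tilde G$ inside $X$ preserve it, and those of $G$ and $\tilde G$ agree on it. Hence $({\rm ad}^n_{\tilde G}-{\rm ad}^n_G)K$ is null for every $n$, and
\begin{equation}
e^{\tilde G}(H_f-E_0)e^{-\tilde G}=H_0+\sum_{n\ge1}\varepsilon^n\Phi^{(n)} .
\label{first}
\end{equation}
The $\Phi^{(n)}$ are null sums of finite range, independent of $U_0$ and $U_2$. By Eq.~(\ref{lie}), $\|\Phi^{(n)}\|_2\le C^n$.

Next we conjugate with $e^\Gamma$, where $\Gamma=\sum_{n=1}^6\varepsilon^n\Gamma^{(n)}$ is defined recursively~\cite{datta,bdl}. Let $Z^{(n)}$ be the coefficient of $\varepsilon^n$ obtained by conjugating Eq.~(\ref{first}) using only $\Gamma^{(1)},\dots,\Gamma^{(n-1)}$. With $H_{0,X}$ the part of $H_0$ on $X$, set
\begin{equation}
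\Gamma^{(n)}_X=H_{0,X}^{-1}\Pi_X^\perp Z^{(n)}_X\Pi_X-{\rm h.c.}
\label{gamma}
\end{equation}
Then $[\Gamma_X^{(n)},H_0]=-\Pi_X^\perp Z_X^{(n)}\Pi_X-{\rm h.c.}$, which leaves at order $n$ the terms
\[
Y_X^{(n)}=\Pi_XZ_X^{(n)}\Pi_X+\Pi_X^\perp Z_X^{(n)}\Pi_X^\perp .
\]
By induction and (a), all of $Z^{(n)}$, $\Gamma^{(n)}$, $[\Gamma^{(n)},H_0]$ and $Y^{(n)}$ are null and of finite range. Their norms are bounded independently of the interactions, because $\|H_{0,X}^{-1}\Pi_X^\perp\|\le2$.

For small $\varepsilon$ and $W=e^\Gamma e^{\tilde G}$, Eq.~(\ref{lie}) now gives
\begin{equation}
\tilde H\equiv W(H_f-E_0)W^\dagger=H_0+\sum_{n=1}^6\varepsilon^nY^{(n)}+R,
\label{normal}
\end{equation}
where $R$ is null and $\|R\|_1\le C\varepsilon^7$. The unitary $W$ commutes with $N_f$, the total spin and the lattice translations.

The interaction strengths enter only through the inverse in Eq.~(\ref{gamma}). For $\delta>0$, every on-site state outside the kernel of $V_r$ has energy at least $2U_2$. The inverse therefore differs from its $U_2\to\infty$ limit by at most $1/(2U_2)$, and
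\begin{equation}
\|Y^{(n)}-Y^{(n)}_\infty\|_1\le C/U_2 .
\label{limit}
\end{equation}
The limit $Y_\infty^{(n)}$ is again null and block diagonal.

\subsection{Effective couplings}

We need the spin operators $y_n=\Pi Y^{(n)}\Pi$. They can be identified at fixed $L$, so in this subsection alone the error terms may depend on $L$.

Write $H_f-E_0=H_0+\varepsilon T-\epsilon$, with $T=\sum\tau_{ij}f^\dagger_{i\sigma}f_{j\sigma}$ and a number $\epsilon=O(\varepsilon^2)$. Define $H_{\rm eff}$ on the range of $\Pi$ by
\[
\langle\varphi|H_{\rm eff}|\varphi\rangle=\min_{\psi:\,\Pi\psi=\varphi}\langle\psi|H_f-E_0|\psi\rangle .
\]
This is a Schur complement. With $\mathcal R=\Pi^\perp(H_0-\epsilon)^{-1}$, it has the expansion
\begin{equation}
H_{\rm eff}=-\epsilon-\sum_{n\ge2}(-\varepsilon)^n\,\Pi T(\mathcal RT)^{n-1}\Pi .
\label{series}
\end{equation}

The same minimum can be estimated from Eq.~(\ref{normal}). Put $y=\sum_{n=1}^6\varepsilon^ny_n$, $\psi_1=\Pi W\psi$ and $\psi_2=\Pi^\perp W\psi$. Up to $O(\varepsilon^7)\|\psi\|^2$, the energy is $\langle\psi_1|y|\psi_1\rangle$ plus a quadratic form in $\psi_2$ that is at least $\|\psi_2\|^2/4$. Since $W=1+O(\varepsilon)$, the constraint implies $\psi_1=\varphi+O(\varepsilon)(\|\varphi\|+\|\psi_2\|)$. This gives a lower bound, and the choice $\psi_2=0$ gives a matching upper bound:
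\begin{equation}
H_{\rm eff}=y+O(\varepsilon\|y\|+\varepsilon^7).
\end{equation}
The estimate is uniform in $U_2$, so it also holds for $U_2\to\infty$. Thus the first nonzero $y_n$ is the leading Taylor coefficient of Eq.~(\ref{series}). Spin-independent contributions need not be computed, since every $y_n$ annihilates $\mathcal F_\Lambda$.

{\it Up to fourth order.} Odd orders are absent from Eq.~(\ref{series}) because the lattice is bipartite. The $n=2$ term is spin independent. Hence $y_1=y_2=y_3=0$, and up to a constant
\[
\langle\varphi|y_4|\varphi\rangle=-\langle T^2\varphi|\Pi^\perp H_0^{-1}|T^2\varphi\rangle .
\]
Here we used that a single hop costs unit energy. A spin dependence arises only when two fermions from different sites meet on one site. The intermediate state identifies these two fermions, because the orbital graph has no loop of length four. We denote their singlet projector by $P^{\rm s}$.

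For $\delta>0$, take two $p$ orbitals adjacent to the same $s$ orbital. Both fermions can hop onto the $s$ orbital, with squared amplitude $8P^{\rm s}$ and energy $2+U_0=4U_2$. Either one can also pass into the orbital of the other, with squared amplitude $2P^{\rm s}$ and energy $4U_2$. The total is $-3P^{\rm s}/U_2$, the usual charge-transfer superexchange~\cite{zs}. Since $\Pi P^{\rm s}\Pi=(1-\mathbf S_r\cdot\mathbf S_{r'})/4$,
\begin{equation}
y_4=-\frac{3}{4U_2}D\qquad(\delta>0).
\label{y4}
\end{equation}
This term opposes the $\pi$ phase.

For $\delta<0$, two fermions on opposite sides of a $B$ site can enter the same $p$ orbital, with squared amplitude $8P^{\rm s}$. The resulting state has equal weights at the energies $2+2U_2$ and $2+4U_2$. Either fermion can also pass to the site of the other, with squared amplitude $2P^{\rm s}$ and energy $U_0=2+4U_2$.

Two fermions on perpendicular sides instead enter $p_x$ and $p_y$, with squared amplitude $4$. The energy is $2$ for the triplet and $2+2U_2$ for the singlet, which gives Goodenough-Kanamori exchange~\cite{gk}. Each such pair shares two $B$ sites. Altogether, $y_4=J_1D_1-J_2D_2$ with
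\begin{equation}
J_1=\frac{4U_2}{1+U_2},\qquad J_2=\frac{4}{1+2U_2}+\frac{2}{1+U_2}.
\end{equation}
Here $D_1$ and $D_2$ are the sums of $P^{\rm s}$ over first and second neighbors within the $A$ sublattice, and $D=2D_1+D_2$ on the range of $\Pi$.

For three spins $1/2$, the operator $P^{\rm s}_{12}+P^{\rm s}_{23}$ equals $1/2$ when spins 1 and 3 form a singlet, so $P^{\rm s}_{13}\le2(P^{\rm s}_{12}+P^{\rm s}_{23})$. Averaging over the two paths around a plaquette of the $A$ sublattice gives $D_2\le4D_1$, and hence $D\le6D_1$. The difference $J_1-4J_2$ increases with $U_2$ and equals $6/11$ at $U_2=5$. Therefore
\begin{equation}
y_4\ge\frac1{11}D\qquad(\delta<0,\ U_2\ge5).
\label{y4b}
\end{equation}

{\it Sixth order.} For $\delta>0$ the term (\ref{y4}) vanishes as $U_2\to\infty$, and we must go further. In this limit $\mathcal R$ becomes $\Theta_\Lambda\Pi^\perp(N_A-\epsilon)^{-1}$, where $N_A$ counts the fermions on $A$. No orbital is doubly occupied. Label the fermions by their initial orbitals. A hop then moves a fermion together with its spin, and $\Theta_\Lambda$ symmetrizes the spins of two fermions that share a $B$ site.

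Consider a sequence of at most six hops that restores all occupations. The edges used form a forest, so each is crossed equally often in both directions, and there are at most three of them. Each tree is thus a path, or a three-edge star centered on an $s$ orbital. On a path the fermions keep their order. On the star there is a single vacancy, so a fermion can only visit the center and return. In both cases every fermion returns to its own orbital, and no exchange sign occurs.

The symmetrizers act trivially unless a fermion enters a $B$ site other than its own. This is possible only on a three-edge path
\[
p_0\;\text{--}\;s_0\;\text{--}\;p_1\;\text{--}\;s_1 .
\]
First the fermions on $p_0$ and $p_1$ move to $s_0$ and $s_1$, in either order. The first of them then enters $p_1$, where it must form a triplet with the fermion in the other orbital of that site. It returns to $s_0$, and finally both fermions go back, again in either order. This is a virtual form of double exchange~\cite{zener}.

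There are four such sequences, each with energy denominators $1,2,1,2,1$. Together they contribute $-\varepsilon^6\,\Pi(1-P^{\rm s})\Pi$ to Eq.~(\ref{series}). Every pair of neighbors of $s_0$ occurs twice, once for each choice of $p_0$. We conclude that at $U_2=\infty$
\begin{equation}
y_1=\dots=y_5=0,\qquad y_6=\tfrac12D .
\label{y6}
\end{equation}

\subsection{Full Hamiltonian}

For $\delta>0$, consider the block-diagonal sums
\[
Y^{(1)},\ Y^{(2)},\ Y^{(3)},\ Y^{(4)}+\frac{3D}{4U_2},\ Y^{(5)}_\infty,\ Y^{(6)}_\infty-\frac D2 .
\]
They vanish on the range of $\Pi$ by the identities just derived. Property (c), applied with both signs, bounds each of them by $\pm CQ$. The other terms in Eq.~(\ref{normal}) are $R$ and $\varepsilon^n(Y^{(n)}-Y_\infty^{(n)})$ for $n=5,6$. They are null, so we can apply (b) and Eq.~(\ref{limit}).

Define $\gamma=3/(2\varepsilon^2U_2)$ and $J=\frac12\varepsilon^6(1-\gamma)$. Using Eq.~(\ref{gap}), we obtain the two-sided bound
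\begin{equation}
\pm\left(\tilde H-H_0-JD\right)\le C\varepsilon H_0+C\varepsilon^7(1+\gamma)D .
\label{main1}
\end{equation}

For $\delta<0$ and $U_2\ge5$, we apply (c) to $Y^{(1)}$, $Y^{(2)}$, $Y^{(3)}$ and $Y^{(4)}-D/11$, and (b) to all higher orders. This gives
\begin{equation}
\tilde H\ge(1-C\varepsilon)H_0+\left(\tfrac1{11}-C\varepsilon\right)\varepsilon^4D .
\label{main2}
\end{equation}
Both bounds hold on the whole Fock space, with constants independent of $L$.

\section{Results}
\label{sec:results}

With units restored, the parameters for $\delta>0$ are
\begin{equation}
\gamma=\frac{9\delta^3}{2t^2U_1},\qquad J=\frac{t^6}{2\delta^5}-\frac{9t^4}{4\delta^2U_1}.
\end{equation}

\subsection{Phase diagram}

There are absolute constants $\varepsilon_0>0$ and $C_0$ such that the following statements hold for all even $L\ge8$ and all $0<\varepsilon\le\varepsilon_0$.

{\it (i) Suppose that $\delta>0$ and $\gamma\le1-C_0\varepsilon$, or that $\delta<0$ and $U_1\ge15|\delta|$. Then, for $|h-h_0|\le(\frac12-C_0\varepsilon)|\delta|$, the ground space of $H$ is spanned by $\Psi_0,\dots,\Psi_{\bar N}$. Each $\Psi_M$ is the unique ground state at its values of $N_\uparrow$ and $N_\downarrow$.}

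{\it (ii) Suppose that $\delta>0$ and $\gamma\ge1+C_0\varepsilon$. Then no $\Psi_M$ with $0<M<\bar N$ is a ground state at its values of $N_\uparrow$ and $N_\downarrow$. At half filling the ground-state energy is lower by an extensive amount.}

To prove (i), choose $C_0$ large enough. Equations (\ref{main1}), (\ref{main2}) and (\ref{gap}) then give
\[
\tilde H+(h-h_0)(N_f-\bar N)\ge c\,(H_0+D)
\]
for some $c>0$. The left-hand side is therefore nonnegative, and its kernel has dimension at most $\bar N+1$. The $\bar N+1$ states $W\Psi_M$ lie in this kernel, so they span it.

To prove (ii), use the upper bound in Eq.~(\ref{main1}). On the range of $\Pi$ it gives $\langle\tilde H\rangle\le-c\langle D\rangle$, with $c>0$ independent of $L$. For $0<M<\bar N$ there are spin states with the required magnetization and $\langle D\rangle>0$. At half filling we take the product state with $S^z_r=0$ on every $B$ site, which has $\langle D\rangle=6N_c$.

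Statements (i) and (ii) establish the boundary (\ref{boundary}). Under the conditions of (i), the ground state has the $\pi$-phase order (\ref{odlro}) at every pair filling $0<\nu<1$. All competing states are excluded, including those with longer periods and those that separate into regions of different polarization. The density of unpaired atoms is constant over an interval of $h$ of width close to $|\delta|$. Table~\ref{tab} summarizes the two phases.

\begin{table}[t]
\begin{tabular}{|c|c|c|}
\hline
 & SF$_\pi^1$ & SF$_\pi^2$\\
\hline
Sign of $\delta$ & $\delta>0$ & $\delta<0$\\
Sufficient condition & $\gamma\le1-C_0\varepsilon$ & $U_1\ge15|\delta|$\\
$(N_\uparrow-N_\downarrow)/N_c$ & $1$ & $2$\\
Polarization at half filling & $1/3$ & $2/3$\\
$\rho_s$ & $w$ & $1-w$\\
$\rho_p$ & $1-w/2$ & $w/2$\\
\hline
\end{tabular}
\caption{Exact $\pi$-phase ground states for $\varepsilon\le\varepsilon_0$. The amplitudes $\rho_s$ and $\rho_p$ enter Eq.~(\ref{odlro}), and $w$ is given by Eq.~(\ref{w}).}
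\label{tab}
\end{table}

\subsection{Dispersions}

The bound (\ref{main1}) also fixes the dispersion of a pair in the SF$_\pi^1$ phase. Take the sector of $\Psi_1$, with quasimomentum $\mathbf q$ relative to that state. The range of $\Pi$ contains a single such state, a spin wave. Its eigenvalue of $D$ is
\[
8(1-\cos q_x\cos q_y)+4-2\cos2q_x-2\cos2q_y .
\]
On all orthogonal states $H_0\ge\delta/2$. At fixed $\gamma<1$, the min-max principle therefore gives the lowest excitation energy
\begin{equation}
\omega(\mathbf q)=4J\left[4-(\cos q_x+\cos q_y)^2\right]\left[1+O(\varepsilon)\right],
\end{equation}
uniformly in $\mathbf q$ and $L$. At long wavelengths $\omega\approx8Jq^2$. The pairs are thus mobile, and their leading-order effective mass diverges at the phase boundary. For $\mathbf q\neq0$, applying $(\hat\eta^\dagger)^{M-1}$ produces an excitation of the same energy above each $\Psi_M$ with $0<M<\bar N$.

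\subsection{Deep lattices}

Finally, we take the couplings from the potential $-V_0|\cos k_0x+e^{i\theta}\cos k_0y|^2$ of Refs.~\cite{wirth,yin}. In the harmonic approximation, $U_0/(4U_2)$ is the ratio $\cot(\theta/2)$ of the trap frequencies on $A$ and $B$. The $s$-$p$ resonance occurs at $\theta>\pi/2$, with $\theta\to\pi/2$ as $V_0\to\infty$. Hence
\[
\xi\equiv\frac{\delta}{2U_2}=1-\cot\frac\theta2
\]
is positive and tends to zero in a deep lattice.

At fixed $t$ and $\xi$ we have $\varepsilon=3t/(2\xi U_1)$ and $\gamma=3\xi/\varepsilon^2$. By (i), the SF$_\pi^1$ state is the exact ground state for
\begin{equation}
\frac{3t}{2\xi\varepsilon_0}\le U_1\le U_c\left[1-O(\sqrt\xi)\right],\quad U_c=\frac{\sqrt3\,t}{2\xi^{3/2}} .
\end{equation}
This window is nonempty in every sufficiently deep lattice. By (ii), the state is no longer the ground state above $U_c[1+O(\sqrt\xi)]$. The lower end of the window only marks the limit of our proof, whereas $U_c$ is a true boundary. Beyond it $J<0$, and pairs on neighboring $B$ sites favor opposite phases. Such a modulation lies outside the ansatz of Ref.~\cite{yin}.

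\section{Conclusion and Outlook}
\label{sec:conclusion}

We have shown that both $\pi$ phases of the $s$-$p$ lattice are exact ground states at finite interaction and finite polarization. They require only nearest-neighbor hopping and on-site attraction, and their long-range order is known in closed form. The SF$_\pi^1$ phase is stabilized by a sixth-order process involving both $p$ orbitals of a site. Its competition with fourth-order superexchange gives the asymptotically exact boundary (\ref{boundary}).

The results concern zero temperature and the particle-hole symmetric Hamiltonian. Detuning the levels or adding hopping within a sublattice breaks the symmetry that makes the states (\ref{states}) exact, and is not covered. We have not evaluated $\varepsilon_0$. In particular, we do not claim to cover the lattice with $V_0=10$ recoil energies studied in Ref.~\cite{yin}, where $\xi\approx0.16$ and Eq.~(\ref{boundary}) would give $\varepsilon\approx0.7$. Our condition for SF$_\pi^2$ is sufficient only, and it requires $A$ wells that are tighter than the $B$ wells.

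It remains open whether $\pi$-phase order persists between the plateaus. We have also not identified the ground state above $U_c$. There the leading effective Hamiltonian is a frustrated spin-1 antiferromagnet on the $B$ sublattice, with a second-neighbor coupling equal to half the first.

\end{document}
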